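\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rigc}{\mathfrak{C}}
\newcommand{\hcn}{\mathfrak{N}}
\newcommand{\Om}{\mathsf{\Omega}}
\newcommand{\Up}{\mathsf{\Upsilon}}
\newcommand{\dset}{\mathsf{dSet}}
\newcommand{\cdset}{\mathsf{cdSet}}
\newcommand{\dspace}{\mathsf{dSpace}}
\newcommand{\cdspace}{\mathsf{cdSpace}}
\newcommand{\sop}{\mathsf{sOp}}
\newcommand{\scyc}{\mathsf{sCyc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ass}{\mathfrak{Ass}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\aut}{Aut}

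\subjclass[2020]{18M85, 18N40, 18N70, 55U35}
\keywords{cyclic operad, dendroidal set, homotopy coherent nerve}

\begin{document}

\title{A short proof of rigidification for cyclic infinity operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doherty and Hackney showed that cyclic dendroidal sets, simplicial cyclic operads, and cyclic dendroidal spaces carry Quillen equivalent model structures.
We give a shorter proof.
Their comparison of the first two models computes the rigidifications of boundaries of trees, together with certain pushouts of operads.
We replace these computations by the observation that the rigidification of a tree has the tree itself as a fibrant replacement.
\end{abstract}

\maketitle

\section{Introduction}

In a cyclic operad, in the sense of Getzler and Kapranov \cite{GK}, the output of an operation has the same status as its inputs.
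Composition is therefore governed by unrooted trees.
Putting the category $\Up$ of unrooted trees \cite{HRY} in place of the Moerdijk--Weiss category $\Om$ of rooted trees \cite{MW} turns dendroidal sets into \emph{cyclic dendroidal sets}.
Those in which every inner horn can be filled are the \emph{cyclic quasi-operads}.
Doherty and Hackney \cite{DH} extended the Cisinski--Moerdijk theory of $\infty$-operads to this setting by proving the three theorems below.

\begin{thmx}\label{thm A}
Cyclic dendroidal sets form a model category in which the cofibrations are the normal monomorphisms, the fibrant objects are the cyclic quasi-operads, and the weak equivalences are the maps that restrict to weak operadic equivalences of dendroidal sets.
\end{thmx}

Their central result compares this model category with the Dwyer--Kan model structure on simplicial cyclic operads from \cite{DCH21}.

\begin{thmx}\label{thm B}
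Rigidification and the homotopy coherent nerve form a Quillen equivalence $\rigc : \cdset \rightleftarrows \scyc : \hcn$ between cyclic dendroidal sets and simplicial cyclic operads.
\end{thmx}

\begin{thmx}\label{thm C}
Cyclic dendroidal spaces form a model category in which the cofibrations are the Reedy cofibrations and the fibrant objects are the complete cyclic dendroidal Segal spaces.
The inclusion of cyclic dendroidal sets into this model category is a left Quillen equivalence.
\end{thmx}

Our purpose is to simplify the proof of Theorem~\ref{thm B}.
Write $f^*$ and $F$ for the forgetful functors to dendroidal sets and to simplicial operads.
There is a comparison map $\beta_X \colon \rigc f^*X \to F\rigc X$, and the theorem follows from its rooted version if $\beta_X$ is a weak equivalence for cofibrant $X$.
This implication can be reversed, one object at a time: if the derived unit at $X$ is a weak equivalence, then so is $\beta_X$.
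When $X$ is a tree, collapsing cubes to points gives a fibrant replacement of $\rigc X$ for which the derived unit is an isomorphism.
Hence $\beta$ is a weak equivalence on trees, and the general case follows by attaching cells.
The source of $\beta$ is never computed.

\subsection*{Related work}
The only other proof of Theorem~\ref{thm B} that we know is the original one.
It shows that $\beta$ is an isomorphism, by way of a description of the rigidification of a boundary, a criterion for a square of operads to be a pushout, and several calculations with mates \cite[7.6--7.13]{DH}.
None of these steps is needed here.
In exchange we learn only that $\beta$ is a weak equivalence at cofibrant objects, which is enough, as was already noted in \cite[Remark A.3]{DH}.

Our Lemma~\ref{two of three} rearranges the lifting argument of \cite[Theorem 5.6]{DCH19} and \cite[Theorem A.2]{DH}.
What is new is its use in the reverse direction on representables.
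Testing a derived unit on generators is a familiar device in Morita theory; see for instance \cite{SS}.

We assume no result of \cite{DH}, so we prove Theorems~\ref{thm A} and~\ref{thm C} as well.
For these we follow the strategy of Doherty and Hackney, and Lemma~\ref{pushout} and the slicing argument of Corollary~\ref{planar} are theirs.
One small economy is that Proposition~\ref{left Quillen} avoids anti-involutive simplicial sets and pseudo-generating acyclic cofibrations.
Like the original proof, ours rests on the rooted theorems of Cisinski and Moerdijk \cite{CM11,CM13a,CM13b} and on work of Drummond-Cole and Hackney \cite{DCH19,DCH21}.
These results are stated where they are needed.

\subsection*{Guide to the paper}
Section~\ref{sec lifting} contains the formal part of the argument.
Sections~\ref{sec operads} and~\ref{sec trees} cover cyclic operads and trees, and Section~\ref{sec model} proves Theorem~\ref{thm A}.
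Theorem~\ref{thm B} is proved in Section~\ref{sec rigid}; a reader who knows the model structures needs only that section and Lemma~\ref{two of three}.
Section~\ref{sec spaces} treats Theorem~\ref{thm C} and the planar variants.

\section{Lifting model structures and Quillen equivalences}\label{sec lifting}

A functor \emph{creates} a class of maps if it preserves and reflects it.

\begin{definition}
A functor between model categories is a \emph{transfer functor} if it has both adjoints, creates fibrations and weak equivalences, and is left Quillen.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{DCH19}}]\label{transfer}
Let $F \colon \cN \to \cM$ be a functor from a bicomplete category to a cofibrantly generated model category, with adjoints $L \dashv F \dashv R$.
If $FL$ is left Quillen, then $\cN$ has a model structure for which $F$ is a transfer functor.
The functor $L$ takes a set of generating cofibrations to a set of generating cofibrations.
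\end{theorem}

Suppose given transfer functors $F \colon \cN \to \cM$ and $F' \colon \cN' \to \cM'$, adjunctions
\[
G : \cM \rightleftarrows \cM' : U
\qquad\text{and}\qquad
\tilde G : \cN \rightleftarrows \cN' : \tilde U,
\]
and a natural isomorphism $\alpha \colon F\tilde U \cong UF'$.
Writing $\eta$ for the unit of $\tilde G \dashv \tilde U$, let
\[
\beta_X \colon GFX \to F'\tilde G X
\]
be adjunct to $\alpha_{\tilde GX} \circ F\eta_X \colon FX \to UF'\tilde GX$.
This map is natural in $X$.

\begin{lemma}\label{two of three}
Assume that $G \dashv U$ is a Quillen equivalence.
Then $\tilde G \dashv \tilde U$ is a Quillen adjunction.
Moreover, let $X \in \cN$ be cofibrant, let $P \in \cN'$ be fibrant, and let $u \colon \tilde GX \to P$ have adjunct $\bar u \colon X \to \tilde UP$.
If two of the maps $u$, $\bar u$, $\beta_X$ are weak equivalences, then so is the third.
\end{lemma}

\begin{proof}
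Fibrations and acyclic fibrations are preserved by $F\tilde U \cong UF'$ and reflected by $F$, so $\tilde U$ is right Quillen.
By naturality of $\alpha$ we have
\[
\alpha_P \circ F\bar u = UF'u \circ \alpha_{\tilde GX} \circ F\eta_X,
\]
and this map is adjunct to $F'u \circ \beta_X \colon GFX \to F'P$.
As $FX$ is cofibrant and $F'P$ is fibrant, $F\bar u$ is a weak equivalence if and only if $F'u \circ \beta_X$ is one.
The claim follows because $F$ and $F'$ create weak equivalences.
\end{proof}

\section{Simplicial operads and cyclic operads}\label{sec operads}

Operads are colored and symmetric.
Cyclic operads are the positive cyclic operads of \cite{DCH21}, as in \cite{DH}.
Thus a cyclic operad $P$ has a set of colors with an involution $c \mapsto c^\dagger$, objects of operations $P(c_0,\dots,c_n)$ with symmetric group actions, units in $P(c^\dagger,c)$, and compositions joining an entry $c$ of one operation to an entry $c^\dagger$ of another.
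Positivity says that the value at the empty list is a point.
Let $\sop$ and $\scyc$ be the categories of operads and of cyclic operads enriched in simplicial sets.
We regard (cyclic) operads in sets as discrete objects of these categories.

The forgetful functor $F \colon \scyc \to \sop$ is given by $FP(c_1,\dots,c_n;c) = P(c^\dagger,c_1,\dots,c_n)$.
It has adjoints $L \dashv F \dashv R$, of which we need the following descriptions \cite[\S\S3--4]{DCH21}.
\begin{itemize}
\item Each color $c$ of $P$ gives two colors $c^0,c^1$ of $LP$, exchanged by the involution.
If exactly one exponent $a_k$ equals $1$, then
\[
LP(c_0^{a_0},\dots,c_n^{a_n}) = P(c_{k+1},\dots,c_n,c_0,\dots,c_{k-1};c_k).
\]
At all other nonempty lists $LP$ is empty.
The unit identifies $P$ with the full suboperad of $FLP$ on the colors $c^0$.
\item The colors of $RP$ are pairs of colors of $P$, and each space of operations of $RP$ is naturally a finite product of spaces of operations of $P$.
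If $C$ is the simplicial category of unary operations of $P$, then that of $FRP$ is $C \times C^{\mathrm{op}}$.
\end{itemize}

In the model structure on $\sop$ of \cite[Theorem 1.14]{CM13b}, a map is a weak equivalence (resp.\ fibration) if it is a weak equivalence (resp.\ Kan fibration) on every space of operations and induces an equivalence (resp.\ isofibration) on the categories $\pi_0C$.
The category $\scyc$ has a model structure whose weak equivalences and fibrations are created by $F$ \cite[Theorem 6.3]{DCH21}.
By its description above, $R$ preserves fibrations and weak equivalences.
Hence $F \colon \scyc \to \sop$ is a transfer functor.

\section{Trees with and without roots}\label{sec trees}

A \emph{tree} is a finite connected acyclic graph with loose ends, having at least one loose end.
We allow univalent vertices, as well as the tree with one edge and no vertices.
An \emph{arc} is an edge with a direction, and $\dagger$ reverses the direction.
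The \emph{boundary} $\bd(T)$ is the set of arcs pointing out of $T$ at a loose end.
A \emph{subtree} is either an edge, or a nonempty connected set of vertices together with all incident edges.

The cyclic operad $\Upsilon(T)$ has the arcs of $T$ as colors.
At a nonempty list of arcs it has one operation if the list enumerates the boundary of a subtree without repetition, and none otherwise.
The category $\Up$ has trees as objects, and all maps of cyclic operads $\Upsilon(S) \to \Upsilon(T)$ as morphisms $S \to T$.

A \emph{root} of $T$ is an element $t \in \bd(T)$.
Given a root, call an arc \emph{downward} if it is $t$ or points towards $t$, and \emph{upward} otherwise.
Every subtree has exactly one downward boundary arc, which marks its output.
The edges and subtrees then form the usual operad $\Omega(T,t)$, and maps between these operads are the morphisms of $\Om$.
Taking $e^1$ to be the downward arc of the edge $e$ identifies $L\Omega(T,t)$ with $\Upsilon(T)$.
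In this way $L$ restricts to a functor $f \colon \Om \to \Up$.
It is a discrete fibration \cite[Lemma 6.15]{Hac}, a fact we use in the following form.

\begin{lemma}\label{roots}
Given $\varphi \colon S \to T$ in $\Up$ and a root $t$ of $T$, there is a unique map $(S,s) \to (T,t)$ in $\Om$ over $\varphi$ with codomain $(T,t)$.
The root $s = \varphi^*t$ is the only element of $\bd(S)$ with downward image.
\end{lemma}

\begin{proof}
Mark the arcs of $S$ with downward image.
Since $\varphi$ takes operations to operations, every subtree of $S$ has exactly one marked boundary arc.
In particular, each edge has one marked arc, one marked arc leaves each vertex, and $\bd(S)$ has one marked element $s$.
A path following marked arcs never turns back, so it ends at $s$.
Thus the marked arcs are the downward arcs of $(S,s)$.
Restricting $F\varphi$ to upward arcs gives a map $\Omega(S,s) \to \Omega(T,t)$, and by adjunction this is the only such map that $L$ sends to $\varphi$.
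No other root of $S$ is possible, since any lift preserves downward arcs.
\end{proof}

Let $\dset$ and $\cdset$ be the categories of presheaves on $\Om$ and $\Up$, with representables $\Omega[T,t]$ and $\Upsilon[T]$.
Restriction $f^* \colon \cdset \to \dset$ has adjoints $f_! \dashv f^* \dashv f_*$.
By Lemma~\ref{roots}, $\Om$ is the category of elements of the presheaf $\mathfrak r \colon T \mapsto \bd(T)$.
So $\dset \simeq \cdset_{/\mathfrak r}$, and $f_!$ forgets the map to $\mathfrak r$.

An \emph{elementary face} of $T$ is a map into $T$ that is injective on edges and whose domain has one vertex fewer.
These maps generate the \emph{boundary} $\partial\Upsilon[T] \subseteq \Upsilon[T]$.
Those whose image contains a given inner edge $e$ generate the \emph{inner horn} $\Lambda^e[T]$.
The same words define $\partial\Omega[T,t]$ and $\Lambda^e[T,t]$.
As $f$ induces an isomorphism $\Om_{/(T,t)} \cong \Up_{/T}$, for every root $t$ we have
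\begin{equation}\label{eq horns}
f_!\Omega[T,t] = \Upsilon[T], \qquad
f_!\partial\Omega[T,t] = \partial\Upsilon[T], \qquad
f_!\Lambda^e[T,t] = \Lambda^e[T].
\end{equation}

A \emph{degeneracy} in $\Om$ is a composite of isomorphisms and maps that erase a unary vertex, and a degeneracy in $\Up$ is the image of one in $\Om$.
An element of a presheaf is \emph{nondegenerate} if it is not pulled back along a noninvertible degeneracy.
We use three standard facts about rooted trees; see \cite[\S3]{MW}, \cite[\S6]{BM}, and \cite[Chapter 3]{HM}.
\begin{enumerate}
\item[(T1)] Degeneracies have sections.
The elements of $\Omega[T,t]$ outside $\partial\Omega[T,t]$ are the degeneracies.
An element outside $\Lambda^e[T,t]$ is a degeneracy, possibly followed by the face that contracts $e$.
\item[(T2)] (Eilenberg--Zilber.) If $\sigma^*y = \tau^*z$ in a dendroidal set, with $\sigma,\tau$ degeneracies and $y,z$ nondegenerate, then there is an isomorphism $\theta$ with $\theta\sigma = \tau$ and $\theta^*z = y$.
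\item[(T3)] The group $\aut(S,s)$ acts freely on the set of maps $(S,s) \to (T,t)$.
\end{enumerate}

\begin{corollary}\label{root bijection}
If $\varphi \colon S \to T$ lies outside $\partial\Upsilon[T]$ or outside an inner horn of $T$, then $\varphi^* \colon \bd(T) \to \bd(S)$ is a bijection.
\end{corollary}

\begin{proof}
Degeneracies and inner faces preserve the root and are bijective on leaves.
So by (T1), $\varphi$ restricts to a bijection $\bd(S) \to \bd(T)$.
Its inverse is $\varphi^*$ by Lemma~\ref{roots}.
\end{proof}

A monomorphism $X \to Y$ in $\cdset$ or $\dset$ is \emph{normal} if, for each tree $T$, every nondegenerate element of $Y_T \setminus X_T$ has trivial stabilizer in $\aut(T)$.
An object $Y$ is normal if $\varnothing \to Y$ is.
By \emph{attaching a cell of shape $T$} we mean forming a pushout of $\partial\Upsilon[T] \to \Upsilon[T]$.
The next lemma is the usual skeletal argument; compare \cite[Propositions 1.4 and 1.5]{CM11}.

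\begin{lemma}\label{cells}
The normal monomorphisms of $\cdset$ form the saturation of the boundary inclusions, and each is a transfinite composite of cell attachments.
The object $\partial\Upsilon[T]$ is built from cells whose shapes have fewer vertices than $T$.
\end{lemma}

\begin{proof}
An automorphism of $S$ fixing a map $\varphi \colon S \to T$ also fixes the root $\varphi^*t$, so it is trivial by (T3).
Thus the boundary inclusions are among the monomorphisms $X \to Y$ for which each $\aut(S)$ acts freely on $Y_S \setminus X_S$.
Such monomorphisms are normal and form a saturated class.

Conversely, let $X \subsetneq Y$ be normal, and choose $y \in Y_T \setminus X_T$ where $T$ has as few vertices as possible.
Then $y$ is nondegenerate and its elementary faces lie in $X$.
We claim that the resulting map $X \amalg_{\partial\Upsilon[T]} \Upsilon[T] \to Y$ is injective.
The elements added to $X$ are the degeneracies $\sigma \colon S \to T$, and $\sigma^*y \notin X$ because $\sigma$ has a section.
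Suppose $\sigma^*y = \tau^*y$ for two of them.
Choose a root $s$ of $S$.
By Corollary~\ref{root bijection}, $\sigma$ and $\tau$ lift to degeneracies with domain $(S,s)$.
Applying (T2) in $f^*Y$ and forgetting roots gives $\theta \in \aut(T)$ with $\theta\sigma = \tau$ and $\theta^*y = y$.
Normality makes $\theta$ the identity, which proves the claim.

The inclusion of the enlarged subobject into $Y$ is again normal, so transfinite iteration exhausts $Y$.
If $Y$ is generated by elements whose shapes have fewer than $n$ vertices, then by minimality only such shapes are chosen.
This gives the last assertion.
\end{proof}

\section{The model structure for cyclic quasi-operads}\label{sec model}

A \emph{quasi-operad} is a dendroidal set with fillers for all inner horns.
The \emph{inner anodyne} maps form the saturation of the inner horn inclusions.

\begin{theorem}[{\cite[Proposition 1.4, Theorem 2.4, Proposition 2.6]{CM11}}]\label{CM model}
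The category $\dset$ has a cofibrantly generated model structure whose fibrant objects are the quasi-operads.
Its cofibrations are the normal monomorphisms, and are generated by the boundary inclusions.
Its weak equivalences, the \emph{weak operadic equivalences}, form the smallest class that satisfies two-out-of-three and contains the inner anodyne maps and the acyclic fibrations between quasi-operads.
\end{theorem}

To lift this model structure we reprove \cite[Lemma 6.2]{DH}.

\begin{lemma}\label{pushout}
Let $K \subseteq \Upsilon[T]$ be the boundary or an inner horn, and let $K_t \subseteq \Omega[T,t]$ be its counterpart for the root $t$.
The unit of $f_! \dashv f^*$ gives a pushout square
\[
\begin{tikzcd}
\coprod_{t \in \bd(T)} K_t \rar[hook] \dar & \coprod_{t \in \bd(T)} \Omega[T,t] \dar \\
f^*K \rar[hook] & f^*\Upsilon[T].
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
At $(S,s)$, the right-hand map is the projection
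\[
\{(t,\varphi) \mid \varphi \colon S \to T,\ \varphi^*t = s\} \longrightarrow \hom(S,T),
\]
and $(t,\varphi)$ lies in $K_t$ exactly when $\varphi$ lies in $K$.
By Corollary~\ref{root bijection}, each $\varphi \notin K$ has exactly one preimage.
So the projection is a bijection between the complements of the horizontal inclusions.
\end{proof}

\begin{proposition}\label{left Quillen}
The functor $f^*f_! \colon \dset \to \dset$ is left Quillen.
\end{proposition}

\begin{proof}
It is a left adjoint, so by \eqref{eq horns} and Lemma~\ref{pushout} it preserves cofibrations and inner anodyne maps.
Let $p \colon X \to Y$ be an acyclic fibration.
In a lifting problem for $\partial\Upsilon[T] \to \Upsilon[T]$ against $f_!p$, the composite $\Upsilon[T] \to f_!Y \to \mathfrak r$ selects a root $t$.
The problem then lives in $\cdset_{/\mathfrak r} \simeq \dset$, where it is a lifting problem for $\partial\Omega[T,t] \to \Omega[T,t]$ against $p$, and so it has a solution.
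By adjunction, $f^*f_!p$ is an acyclic fibration.
The last sentence of Theorem~\ref{CM model} now shows that $f^*f_!$ preserves all weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
Theorem~\ref{transfer} and Proposition~\ref{left Quillen} give a model structure on $\cdset$ for which $f^*$ is a transfer functor.
By \eqref{eq horns} its cofibrations are generated by the boundary inclusions, so they are the normal monomorphisms by Lemma~\ref{cells}.
An object $X$ is fibrant when $f^*X$ is a quasi-operad.
By \eqref{eq horns} and adjunction, this says that $X$ is a cyclic quasi-operad.
\end{proof}

\section{Rigidification of cyclic quasi-operads}\label{sec rigid}

For a subtree $S$ of $T$, let $Q(S)$ be the nerve of the poset of those sets of edges of $S$ that contain every boundary edge of $S$.
It is a cube, with one coordinate for each inner edge of $S$.
The simplicial cyclic operad $\rigc T$ is obtained from $\Upsilon(T)$ by replacing the operation given by $S$ with the space $Q(S)$.
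Composition takes unions of sets of edges, and a map of trees acts on sets of edges by direct image.
Extending $T \mapsto \rigc T$ by colimits gives the adjunction
\[
\rigc : \cdset \rightleftarrows \scyc : \hcn, \qquad (\hcn P)_T = \hom(\rigc T,P).
\]
The same recipe applied to $\Omega(T,t)$ gives its Boardman--Vogt resolution $\rigc(T,t)$ \cite[\S2.7]{HM}, and hence an adjunction $\rigc : \dset \rightleftarrows \sop : \hcn$.

\begin{theorem}[{\cite[Theorem 8.15]{CM13b}}]\label{CM rigid}
The adjunction $\rigc : \dset \rightleftarrows \sop : \hcn$ is a Quillen equivalence.
\end{theorem}

The cubes $Q(S)$, their compositions, and the maps induced between them make no reference to a root.
So the identification $L\Omega(T,t) = \Upsilon(T)$ extends to an isomorphism $L\rigc(T,t) \cong \rigc T$, natural in $(T,t) \in \Om$.
Mapping into a simplicial cyclic operad gives a natural isomorphism
\begin{equation}\label{eq nerves}
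f^*\hcn \cong \hcn F,
\end{equation}
which is due to Elliott \cite[Lemmas 8.2.7 and 8.3.5]{Ell}.

Let $\varepsilon_T \colon \rigc T \to \Upsilon(T)$ be the natural map that collapses each cube to a point.

\begin{lemma}\label{representables}
The map $\varepsilon_T$ is a weak equivalence with fibrant codomain, and its adjunct $\bar\varepsilon_T \colon \Upsilon[T] \to \hcn\Upsilon(T)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\varepsilon_T$ is the identity on colors and cubes are contractible, so it is a weak equivalence.
Its codomain is fibrant because discrete simplicial sets are Kan complexes.
At a tree $S$, the adjunct is the function
\[
\hom(\Upsilon(S),\Upsilon(T)) \to \hom(\rigc S,\Upsilon(T)), \qquad
\varphi \mapsto \varepsilon_T \circ \rigc\varphi = \varphi \circ \varepsilon_S.
\]
It is bijective since cubes are connected, so that any map from $\rigc S$ to a discrete cyclic operad factors uniquely through $\varepsilon_S$.
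\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
By Theorem~\ref{CM rigid} and \eqref{eq nerves}, Lemma~\ref{two of three} applies to the transfer functors $f^*$ and $F$.
Thus the cyclic adjunction $\rigc \dashv \hcn$ is Quillen, and
\[
\beta \colon \rigc f^* \Rightarrow F\rigc
\]
is a natural transformation between left Quillen functors.
Call $X \in \cdset$ \emph{good} if it is cofibrant and $\beta_X$ is a weak equivalence.

Every representable is good: apply Lemma~\ref{two of three} to $u = \varepsilon_T$, noting that $u$ and $\bar u$ are weak equivalences by Lemma~\ref{representables}.

As for any transformation between left Quillen functors, the good objects include $\varnothing$ and are closed under pushouts of spans in which one leg is a cofibration, and under colimits of transfinite sequences of cofibrations \cite[Lemma 5.2.6, Corollary 5.1.6]{Hov}.
By Lemma~\ref{cells} and induction on the number of vertices, each $\partial\Upsilon[T]$ is good.
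By Lemma~\ref{cells} again, every cofibrant object is good.

Now let $X$ be cofibrant and $P$ fibrant.
Since $\beta_X$ is a weak equivalence, Lemma~\ref{two of three} says that a map $\rigc X \to P$ is a weak equivalence if and only if its adjunct $X \to \hcn P$ is one.
\end{proof}

\section{Cyclic dendroidal spaces and the planar case}\label{sec spaces}

Let $\dspace$ and $\cdspace$ be the categories of simplicial presheaves on $\Om$ and $\Up$.
Both have Reedy model structures, by \cite{BM} and \cite[Proposition 5.5]{HRY}.
The weak equivalences are levelwise, and $X \to Y$ is a fibration if every map $X_T \to Y_T \times_{M_TY} M_TX$ is a Kan fibration.
Here $M_TX$ is the limit of $X_S$ over the noninvertible maps $S \to T$ that are injective on edges.
In $\dspace$, the pushout products of the boundary inclusions of trees with the boundary (resp.\ horn) inclusions of simplices generate the Reedy cofibrations (resp.\ acyclic cofibrations).

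In either category, a \emph{complete Segal} object is a Reedy fibrant $X$ with the following two properties.
Each map $X_T \to \lim_U X_U$ is a weak equivalence, where $U$ ranges over the subtrees of $T$ with at most one vertex.
The underlying simplicial space, obtained by evaluating at rooted linear trees, is a complete Segal space.
We write $\iota$ for the inclusion of presheaves of sets into simplicial presheaves; its right adjoint is evaluation in simplicial degree zero.

\begin{theorem}[{\cite[\S\S5--6, Corollary 6.7]{CM13a}, \cite[Chapter 12]{HM}}]\label{CM spaces}
There is a set $\mathcal S$ of maps between normal dendroidal sets such that the left Bousfield localization $\dspace_{\mathrm{Rezk}}$ of the Reedy model structure at $\iota\mathcal S$ has the complete Segal objects as its fibrant objects.
This localization is cofibrantly generated, and $\iota \colon \dset \to \dspace_{\mathrm{Rezk}}$ is a left Quillen equivalence.
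\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm C}]
The endofunctor $f^*f_!$ of $\dspace$ is a left adjoint and commutes with $\iota$ and with products by simplicial sets.
By Lemma~\ref{pushout}, it takes each generating Reedy (acyclic) cofibration to a pushout of a coproduct of such.
Hence it is left Quillen for the Reedy model structure.

Being a left Quillen equivalence, $\iota$ preserves and reflects weak equivalences between normal objects.
So each $g \in \mathcal S$ is a weak operadic equivalence, and by Proposition~\ref{left Quillen} the map $f^*f_!\iota g = \iota f^*f_!g$ is a weak equivalence in $\dspace_{\mathrm{Rezk}}$.
By the universal property of localization \cite[3.3.18--3.3.19]{Hir}, $f^*f_!$ is a left Quillen endofunctor of $\dspace_{\mathrm{Rezk}}$.
Theorem~\ref{transfer} gives a model structure on $\cdspace$ for which $f^* \colon \cdspace \to \dspace_{\mathrm{Rezk}}$ is a transfer functor.

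The isomorphism $\Om_{/(T,t)} \cong \Up_{/T}$ identifies the matching and Segal maps of $X$ at $T$ with those of $f^*X$ at $(T,t)$.
Also, $X$ and $f^*X$ have the same underlying simplicial space.
So the fibrant objects of $\cdspace$ are the complete Segal objects, and its acyclic fibrations are the Reedy ones.
Its cofibrations are therefore the Reedy cofibrations.

Finally, $f^*$ commutes with $\iota$ and with evaluation in degree zero.
In Lemma~\ref{two of three} for these adjunctions, $\alpha$, $\eta$, and $\beta$ are identities.
Hence $\iota \colon \cdset \to \cdspace$ is a left Quillen equivalence.
\end{proof}

The planar model categories of \cite[\S9]{DH} are the slices of the symmetric ones over the associative (cyclic) operad $\ass$ and over its nerve $\mathfrak p = \hcn\ass$.

\begin{corollary}\label{planar}
There are induced left Quillen equivalences
\[
\scyc_{/\ass} \longleftarrow \cdset_{/\mathfrak p} \longrightarrow \cdspace_{/\iota\mathfrak p},
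\]
and likewise in the rooted case.
\end{corollary}

\begin{proof}
Let $G : \cM \rightleftarrows \cM' : U$ be a Quillen equivalence and let $Z \in \cM'$ be fibrant.
Then $\cM_{/UZ} \rightleftarrows \cM'_{/Z}$ is a Quillen equivalence, because adjuncts and weak equivalences are computed on underlying objects, and the forgetful functors preserve cofibrant and fibrant objects.
The discrete (cyclic) operad $\ass$ is fibrant.
So is $\iota\mathfrak p$: it is Reedy fibrant because it is discrete, Segal because it is a nerve, and complete because its underlying simplicial space is a point.
\end{proof}

\end{document}
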